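\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\hredn}{\mathbb H\mathrm{red}^H(\mathbb P^n)}
\newcommand{\hredthree}{\mathbb H\mathrm{red}^H(\mathbb P^3)}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Components of postulation Hilbert schemes]{Components of postulation Hilbert schemes of points and the Weak Lefschetz Property}
\author{Claude}
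\date{Autonomous unpublished manuscript}

\begin{abstract}
Migliore showed that the reduced sets of points in $\PP^3$ with a given $h$-vector form a reducible family, with the Weak Lefschetz Property holding generically on one component and nowhere on another, when the $h$-vector has a flat top ending in one prescribed degree. We show that any flat top of length at least three has this effect, in every $\PP^n$ with $n\ge3$, and we deduce this from a criterion that needs no flat top at all. For non-decreasing $h$-vectors compatible with the Weak Lefschetz Property, we determine exactly when the family is reducible and, in $\PP^3$, exactly when the property fails on a whole component. For those in $\PP^3$ with a flat top of length at least three, we also determine when there is a minimum set of graded Betti numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of any characteristic, let $R=k[x_0,\dots,x_n]$ and let $S=k[x_1,\dots,x_n]$. A zero-dimensional scheme $Z\subset\PP^n$ has Hilbert function
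\[
H_Z(j)=\dim (R/I_Z)_j ,
\]
and the first difference $\Delta H_Z$ is its {\em $h$-vector}. Fix such a function $H$ and put $h=\Delta H$. As in \cite{RZ} and \cite{M}, we write $\hredn$ for the scheme parameterizing reduced sets of points with Hilbert function $H$. We write $\mathbb B_H$ (resp.\ $\mathbb B'_H$) for the set of Betti diagrams of zero-dimensional schemes (resp.\ reduced ones) with Hilbert function $H$, ordered entry by entry.

An Artinian graded algebra $A$ has the {\em Weak Lefschetz Property (WLP)} if multiplication by a general linear form $A_j\to A_{j+1}$ has maximal rank for every $j$. We say that $Z$ has WLP if its general Artinian reduction has it. By \cite[Proposition 3.5]{HMNW}, the Hilbert functions of Artinian algebras with WLP are the following ones.

\begin{definition}
A sequence $h=(1,h_1,h_2,\dots)$ of non-negative integers, eventually zero, is {\em admissible} if for some $u$ we have
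\[
h_0\le h_1\le\dots\le h_u>h_{u+1}\ge h_{u+2}\ge\cdots
\]
and $(\Delta h_0,\dots,\Delta h_u)$ is an O-sequence. We write $d=h_u$ for the maximum value and $t$ for the first degree in which it is attained. \qed
\end{definition}

For admissible $h$ there are three natural questions. Is $\hredn$ irreducible? Does every component contain a set with WLP? Does $\mathbb B'_H$ have a minimum?

In $\PP^2$ the family is always irreducible \cite{gotzmann}. Ragusa and Zappal\`a \cite{RZ} proved that $\hredn$ is reducible whenever $\mathbb B'_H$ has no minimum. Migliore used this to prove the following.

\begin{theorem}[{\cite[Corollary 4.4]{M}}]\label{migliore}
Let $h$ be admissible with $h_1=3$. Assume that
\[
t+2\le u=\left\lfloor \frac{d+1}{2}\right\rfloor ,
\]
and that $h_{u+1}\le d-2$ if $d$ is even. Then $\mathbb B'_H$ has no minimum and $\hredthree$ is reducible. The general element of one component has WLP, and no element of another component has WLP.
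\end{theorem}

In \cite[Example 4.6]{M} he discusses the obstacles to shortening the flat part of $h$. Other known cases include the following. Richert \cite{richert} and Ragusa and Zappal\`a \cite{RZ2} treat many Hilbert functions of complete intersections by means of Betti numbers. Kleppe \cite{kleppe} relates components of families of curves to components of families of sufficiently many points on them. Boij and Iarrobino \cite{BI} find several components for the level sets of points with $h$-vector $(1,3,4,4)$ or $(1,3,6,8,9,3)$, and give an infinite series of reducible families of level algebras. On the Lefschetz side, Migliore \cite{M2} constructs level sets of points without WLP, and Migliore and Zanello \cite{MZ} characterize the Hilbert functions that force WLP.

We will see that the position of $u$ in Theorem \ref{migliore} matters only for the Betti numbers. To state the results, assume $h_1=n\ge3$ and let
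\[
p^{(e)}_j=\dim S_j-\dim S_{j-e}
\]
be the $h$-vector of a hypersurface of degree $e$ in $\PP^n$. Put
\begin{equation}\label{ab}
a=\min\{j: h_j<\dim S_j\},\qquad b=\min\{j:h_j<p^{(a)}_j\},\qquad g=p^{(a-1)}.
\end{equation}
Then $2\le a\le b$, and $a,b$ are the degrees of the first two minimal generators of the ideal of any set with $h$-vector $h$. Our main result is this (cf.\ Theorem \ref{main}).

\medskip

\noindent{\bf Theorem A.} {\em Let $h$ be admissible with $h_1=n\ge3$, and assume that
\begin{equation}\label{hyp}
b<u\qquad\text{or}\qquad h_{b+1}\ge g_a=\binom{a+n-1}{n-1}-n .
\end{equation}
Then $\hredn$ is reducible, and the general element of one component has WLP. If in addition $\Delta h_u<\Delta g_u$ or $h_{u+1}>g_u$, then no element of another component has WLP.}

\medskip

In particular, all of these conclusions hold as soon as the maximum of $h$ is attained three times (Corollary \ref{three}). The bound $g_a$ in (\ref{hyp}) is optimal for all $n$, $a$ and $b$ (Proposition \ref{sharp}). If $h$ drops to zero directly from its maximum, so that $H$ is the Hilbert function of an arithmetically Cohen-Macaulay curve truncated at one of its values, we have a converse (cf.\ Theorem \ref{classification}).

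\medskip

\noindent{\bf Theorem B.} {\em Let $h$ be admissible with $h_1=n\ge3$ and $h_{u+1}=0$. Then $\hredn$ is reducible if and only if $b<u$. For $n=3$, there is a component on which no element has WLP if and only if $b<u$ and $\Delta h_u\le a-2$.}

\medskip

For the Betti numbers, Theorem \ref{betti} replaces the condition $u=\lfloor (d+1)/2\rfloor$ by $u<d$, with no restriction on $h_{u+1}$. When $n=3$, $u\ge t+2$ and $h_{u+1}=0$, it gives a necessary and sufficient numerical condition for a minimum to exist. A minimum often does exist in the situation of Theorem A, so that theorem cannot be obtained from the criterion of \cite{RZ}.

Our method is to construct a set with all but a prescribed number of its points on a hypersurface of degree $a-1$. Splitting a set along a common factor of its ideal goes back to Davis \cite{davis} (see also \cite{BGM}), and \cite{M2} uses such a factor to make WLP fail for particular sets. The new step is Proposition \ref{rigid}, which shows that the hypersurface survives every deformation that preserves the Hilbert function. The cases that we leave open are listed in Remark \ref{open}.

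\section{Preliminaries}

We refer to \cite[Sections 4.2 and 4.3]{BH} for O-sequences, lex-segment ideals and the theorems of Macaulay, Green and Gotzmann. We also use two standard facts.

\begin{itemize}
\item A differentiable O-sequence $(1,h_1,h_2,\dots)$ with $h_1\le n$ that is eventually constant is the Hilbert function of a reduced set of points in $\PP^{n-1}$ \cite{GMR}.
\item Let $M\subset S$ be an Artinian monomial ideal, and let $\alpha_0,\alpha_1,\dots$ be distinct scalars. The {\em lifting} of $M$ is the set of points $(1:\alpha_{i_1}:\dots:\alpha_{i_n})$ with $x_1^{i_1}\cdots x_n^{i_n}\notin M$. It has $S/M$ as an Artinian reduction, and hence has the same graded Betti numbers (cf.\ \cite{MN}).
\end{itemize}

Only the topological space $\cH=\hredn$ will matter. Let $N=\sum h_j$, and let $\widetilde\cH\subset(\PP^n)^N$ be the locally closed set of ordered $N$-tuples of distinct points with Hilbert function $H$. Then $\cH$ is the quotient of $\widetilde\cH$ by the symmetric group, so the components of $\cH$ are the images of those of $\widetilde\cH$.

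The spaces $(I_Z)_j$ form a vector bundle on $\cH$. A set $Z$ has WLP if and only if there are linear forms $\ell$ and $L$, with $\ell$ vanishing at no point of $Z$, such that $\dim (R/(I_Z,\ell,L))_j$ has its least possible value $\max\{\Delta h_j,0\}$ for all $j$. Hence WLP is an open condition on $\cH$.

We need a flexible supply of sets with WLP. The following is a geometric form of the construction in \cite[Proposition 3.5]{HMNW}. Points on cones are used in a similar way in \cite{MZ}.

\begin{notation}\label{cone notation}
Let $h$ be admissible with $h_1\le n$. Choose an ordered set $\Gamma=\{\gamma_1,\dots,\gamma_d\}$ in the hyperplane $\PP^{n-1}=V(x_0)$ whose Hilbert function is $h_j$ for $j\le u$. We regard $I_\Gamma$ as an ideal of $S$. Put $\Gamma_i=\{\gamma_1,\dots,\gamma_i\}$ and
\[
\delta_i=\min\{j:H_{\Gamma_i}(j)>H_{\Gamma_{i-1}}(j)\},\qquad \rho_i=\max\{j:h_j\ge i\}.
\]
Then $\delta_i\le u\le\rho_i$, and $H_{\Gamma_l}(j)$ is the number of $i\le l$ with $\delta_i\le j$. Let $d_j=d$ for $j\le u$ and $d_j=h_j$ for $j>u$, so that $\rho_i\ge j$ if and only if $i\le d_j$.

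Let $\lambda_i$ be the line joining $\gamma_i$ to $v=(1:0:\dots:0)$. We denote by $Z(\Gamma)$ any set consisting of $\rho_i-\delta_i+1$ points of $\lambda_i\setminus\{v,\gamma_i\}$ for each $i$. \qed
\end{notation}

\begin{lemma}\label{cone}
Let $Z=Z(\Gamma)$ and $A=R/(I_Z,x_0)$.
\begin{itemize}
\item[(a)] We have $A_j=(S/I_{\Gamma_{d_j}})_j$ for all $j$, and $(I_Z)_j=(I_\Gamma R)_j$ for $j\le u$. The set $Z$ has $h$-vector $h$ and has WLP.
\item[(b)] $\Gamma$ can be ordered so that $\delta_1\le\dots\le\delta_d$. For such an order, let $i\le j$ with $h_i\le h_j$. If $f\in S_{j-i}$ vanishes at no point of $\Gamma$, then $\times f:A_i\to A_j$ is injective.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $F\in(I_Z)_j$. We show by induction that $F$ vanishes on $\lambda_i$ for $i\le d_j$. Write $F=\sum_s x_0^{j-s}F_s$ with $F_s\in S_s$. If $F$ vanishes on $\lambda_1,\dots,\lambda_{i-1}$, then each $F_s$ vanishes on $\Gamma_{i-1}$, and so $F_s(\gamma_i)=0$ for $s<\delta_i$. Thus $F|_{\lambda_i}$ vanishes to order at least $\delta_i$ at $v$. It has $\rho_i-\delta_i+1$ further zeros and $\rho_i\ge j$, so it is zero.

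This proves the statement about $(I_Z)_j$. It also shows that $A_j$ surjects onto $(S/I_{\Gamma_{d_j}})_j$, which has dimension
\[
\#\{i:\delta_i\le j\le\rho_i\}=h_j .
\]
These numbers add up to $|Z|=\dim A$, so each surjection is an isomorphism. A linear form of $S$ vanishing at no point of $\Gamma$ is injective on $A_j$ for $j<u$. For $j\ge u$ we may identify $A_j$ with the functions on $\Gamma_{d_j}$, so the same form maps $A_j$ onto $A_{j+1}$.

(b) Points imposing independent conditions in one degree also do so in the next. So we may choose nested subsets of $\Gamma$ that are maximal independent sets in degrees $0,1,\dots,u$, and list the points accordingly. Then $H_{\Gamma_l}(i)=\min\{l,H_\Gamma(i)\}$ for all $l$. Since $d_j\ge h_j\ge h_i$, the sets $\Gamma_{d_j}\subset\Gamma_{d_i}$ have the same ideal in degree $i$. The claim now follows from (a).
\end{proof}

Next let $G$ be a form of degree $e$, and let $Z=X\cup Y$, where $X\subset V(G)$ and $Y\cap V(G)=\emptyset$. Then $I_Z:G=I_Y$, so we have an exact sequence
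\begin{equation}\label{residual}
0\to (R/I_Y)(-e)\xrightarrow{\ G\ }R/I_Z\to R/(I_Z,G)\to0 .
\end{equation}
As $(I_Z,G)\subset I_X$, we get
\begin{equation}\label{superadditive}
H_Z(j)\ge H_X(j)+H_Y(j-e),
\end{equation}
with equality for all $j$ if and only if $(I_Z,G)=I_X$.

\begin{lemma}\label{additive}
Suppose that for some $\sigma$ we have $(I_X)_j=(G)_j$ for $j\le\sigma$, and that $Y$ imposes independent conditions on forms of degree $\sigma+1-e$. Then equality holds in {\rm(\ref{superadditive})} for all $j$.
\end{lemma}

\begin{proof}
It is clear that $(I_Z,G)_j=(I_X)_j$ for $j\le\sigma$. For $j>\sigma$, an element of $(I_X)_j$ can be made to vanish on $Y$ by subtracting a multiple of $G$.
\end{proof}

\section{Basic Construction}\label{construction}

In this section $h$ is admissible, $h_1=n\ge3$, and (\ref{hyp}) holds.

\begin{notation}
With $a,b,g$ as in (\ref{ab}), put $e=a-1$ and $m=b-a+1$. Define sequences $h^X$ and $h^Y$ by
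\[
h^X_j=\min\{h_j,g_j\},\qquad h^Y_{j-e}=h_j-h^X_j .
\]
Note that $h_j=g_j$ for $j<e$ and that $h_e=g_e+1$. \qed
\end{notation}

\noindent{\bf Claim 1:} {\em There is a $\sigma\ge e$ such that $h_j\ge g_j$ exactly for $j\le\sigma$. There is a reduced set $Y$ with $h$-vector $h^Y$ whose ideal contains
\[
\ell=x_1-\alpha_0x_0\qquad\text{and}\qquad f=\prod_{i=0}^{m-1}(x_2-\alpha_ix_0).
\]}

Let $M\subset S$ be the lex-segment ideal for which $S/M$ has Hilbert function $h$. In degree $j$ the multiples of $x_1^e$ form a lex segment whose complement has $g_j$ elements. So $h_j\ge g_j$ if and only if $M_j\subset(x_1^e)$. If this inclusion holds in one degree, it holds in all lower degrees. This gives $\sigma$, and shows that $S/(M:x_1^e)$ has Hilbert function $h^Y$. By the definitions of $a$ and $b$, the ideal $M$ contains $x_1^a$ and $x_1^{a-1}x_2^m$. Hence $M:x_1^e$ contains $x_1$ and $x_2^m$, and we take $Y$ to be its lifting.

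\medskip

\noindent{\bf Claim 2:} {\em $h^X$ is admissible, and $h^X_a\le h^X_{b+1}$.}

The first difference of $h^X$ is $\Delta g_j$ for $j\le\sigma$ and $\Delta h_j$ for $j\ge\sigma+2$. In the remaining degree,
\[
\Delta h_{\sigma+1}\le\Delta h^X_{\sigma+1}<\Delta g_{\sigma+1}.
\]
Now $\Delta g$ is an O-sequence of positive integers. If $\sigma\ge u$, the terms of $\Delta h^X$ after degree $\sigma+1$ are $\le0$, so $h^X$ is admissible. If $\sigma<u$, then $\Delta h^X$ is an O-sequence through degree $u$, because Macaulay's bound is monotone. It is negative in degree $u+1$ and non-positive afterwards, so again $h^X$ is admissible.

Either condition in (\ref{hyp}) gives $h_{b+1}\ge\min\{h_a,g_a\}=h^X_a$. Since also $g_{b+1}\ge g_a$, Claim 2 follows.

\medskip

Apply Lemma \ref{cone} to $h^X$, with the order in part (b), to obtain a set $X=Z(\Gamma)$. As $h^X$ agrees with $g$ through degree $\sigma\ge e$, the set $X$ lies on a unique hypersurface $V(G)$ of degree $e$, and $(I_X)_j=(G)_j$ for $j\le\sigma$.

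\medskip

\noindent{\bf Claim 3:} {\em After applying a general linear change of coordinates to $Y$, $\ell$ and $f$, the set $Y$ misses $V(G)$, the form $\ell$ vanishes at no point of $X$, and
\begin{equation}\label{injective}
\times f:(R/(I_X,\ell))_a\to(R/(I_X,\ell))_{b+1}\quad\text{is injective.}
\end{equation}}

All three conditions are open, and the first is clearly non-empty. For the other two, send $\ell$ to $x_0$, and send $x_0$ and $x_2$ to general elements of $S_1$. Then $f$ becomes a form of $S$ vanishing at no point of $\Gamma$, and Lemma \ref{cone}(b) applies by Claim 2.

\medskip

Put $Z=X\cup Y$. Since $h^Y$ vanishes after degree $\sigma-e$, Lemma \ref{additive} gives
\begin{equation}\label{sum}
H_Z(j)=H_X(j)+H_Y(j-e)=H(j)\qquad\text{for all }j.
\end{equation}
Order $Z$ so that $X$ comes first, and write elements of $\widetilde\cH$ as pairs $(X',Y')$ with $|X'|=|X|$. Let $\cW$ be any component of $\widetilde\cH$ containing $(X,Y)$.

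\begin{proposition}\label{rigid}
There is a dense open set $U\subset\cW$ on which the following holds. The sets $X'$ and $Y'$ have $h$-vectors $h^X$ and $h^Y$, the set $X'$ lies on a hypersurface $V(G')$ of degree $e$, and for $Z'=X'\cup Y'$ there is an exact sequence
\begin{equation}\label{split}
0\to(R/I_{Y'})(-e)\xrightarrow{\ G'\ }R/I_{Z'}\to R/I_{X'}\to0 .
\end{equation}
\end{proposition}

\begin{proof}
We first show that $X'$ lies on a hypersurface of degree $e$ for every $(X',Y')\in\cW$. Suppose not. Then this fails on a dense open subset of $\cW$. Take a curve in $\cW$ through $(X,Y)$ that meets this subset, and normalize it. We obtain a discrete valuation ring $\cO\supset k$, with uniformizer $\tau$ and residue field $k$, and an $\cO$-point $(\widetilde X,\widetilde Y)$ of $\cW$ that reduces to $(X,Y)$. Over the fraction field, $\widetilde X$ lies on no hypersurface of degree $e$. Fix coordinate vectors in $\cO^{n+1}$ for these points, each non-zero modulo $\tau$, and evaluate forms at these vectors.

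The evaluation map $\cO\otimes R_e\to\cO^X$ is injective. Hence, as $\widetilde G$ ranges over the lifts of $G$ to $\cO\otimes R_e$, the power of $\tau$ dividing $\widetilde G|_{\widetilde X}$ is bounded. Choose $\widetilde G$ to make it maximal, and write
\[
\widetilde G|_{\widetilde X}=\tau^\nu\widetilde\phi,\qquad \nu\ge1,\qquad \phi=\widetilde\phi\bmod\tau\in k^X ,
\]
with $\phi\neq0$. Then
\begin{equation}\label{notform}
\phi\ \text{ is not the restriction to $X$ of a form of degree $e$.}
\end{equation}
Indeed, if $\phi=G_1|_X$, then $\widetilde G-\tau^\nu G_1$ would contradict the maximality of $\nu$.

We claim that, for any $w\in(I_Y)_{j-e}$, the function $w\phi$ is the restriction to $X$ of a form of degree $j$. Choose $H_X(j)$ forms $F_i\in R_j$ that are independent on $X$, and $H_Y(j-e)$ forms $w_l\in R_{j-e}$ that are independent on $Y$. By (\ref{sum}), the $F_i$ and the $Gw_l$ together are $H(j)$ forms, and they are independent on $Z$. So the values of the $F_i$ and the $\widetilde Gw_l$ span a direct summand of $\cO^Z$ of rank $H(j)$. The whole image of $\cO\otimes R_j$ also has rank $H(j)$, since the Hilbert function is constant on $\cW$. It therefore equals this summand, and we can write
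\[
\widetilde Gw=\sum_i\xi_iF_i+\sum_l\eta_l\widetilde Gw_l\quad\text{on }\widetilde X\cup\widetilde Y,\qquad \xi_i,\eta_l\in\cO .
\]
As $Gw$ vanishes on $Z$, all $\xi_i$ and $\eta_l$ are divisible by $\tau$. On $\widetilde X$ the equation reads
\[
\sum_i\xi_iF_i=\tau^\nu\widetilde\phi\cdot\Big(w-\sum_l\eta_lw_l\Big).
\]
The $F_i$ are independent on $\widetilde X$ modulo $\tau$, so $\tau^\nu$ divides every $\xi_i$. Dividing by $\tau^\nu$ and reducing modulo $\tau$ proves the claim.

Apply the claim to $w=\ell$ and to $w=f$. We get $P\in R_a$ and $Q\in R_b$ with $\ell\phi=P|_X$ and $f\phi=Q|_X$. Then $fP-\ell Q\in I_X$, so $P\in(I_X,\ell)$ by (\ref{injective}). Thus $P=\ell P_1$ on $X$ for some $P_1\in R_e$. Since $\ell$ vanishes at no point of $X$, we get $\phi=P_1|_X$, contradicting (\ref{notform}).

So every $X'$ lies on a hypersurface $V(G')$ of degree $e$. On a neighborhood $U$ of $(X,Y)$ in $\cW$ we have $H_{X'}\ge H_X$ and $H_{Y'}\ge H_Y$ by semicontinuity. There $G'$ is unique up to a scalar and varies algebraically, so after shrinking $U$ we may assume that $V(G')$ misses $Y'$. By (\ref{superadditive}) and (\ref{sum}),
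\[
H(j)\ge H_{X'}(j)+H_{Y'}(j-e)\ge H_X(j)+H_Y(j-e)=H(j).
\]
Hence equality holds throughout, and (\ref{residual}) becomes (\ref{split}).
\end{proof}

\section{Main results}

We begin with Theorem A.

\begin{theorem}\label{main}
Let $h$ be admissible with $h_1=n\ge3$, and assume {\rm(\ref{hyp})}. Then $\hredn$ is reducible, and it has a component $\cH_1$ whose general element has WLP. If $\Delta h_u<\Delta g_u$ or $h_{u+1}>g_u$, then it has a component $\cH_2$ on which no element has WLP.
\end{theorem}

\begin{proof}
The component $\cH_1$ exists by Lemma \ref{cone}(a) and the openness of WLP. Let $\cH_2$ be the image of the component $\cW$ of Section \ref{construction}.

We first note that $a\le u$ and $b\le u+1$. The second inequality holds because $p^{(a)}$ is strictly increasing, and similarly $u\ge a-1$. If $u=a-1$, then $b=a$, and (\ref{hyp}) gives $g_a\le h_{a+1}<\dim S_{a-1}$. This is impossible, since
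\[
g_a-\dim S_{a-1}=\binom{a+n-2}{n-2}-n\ge\binom n2-n\ge0 .
\]

\medskip

\noindent\underline{Step 1}: {\em If $h_u\le g_u$, or $\Delta h_u<\Delta g_u$, or $h_{u+1}>g_u$, then no element of $\cH_2$ has WLP.}

By openness it is enough to treat a set $Z'$ coming from $U$. The sequence (\ref{split}) stays exact modulo a linear form vanishing at no point of $Z'$. So any Artinian reduction $A$ of $Z'$ has a submodule with Hilbert function $h^Y_{j-e}$, and the quotient has Hilbert function $h^X_j$.

If $h_u\le g_u$, let $j$ be the last degree below $u$ with $h_j>g_j$. It exists because $h_e>g_e$. If $h_u>g_u$ and $\Delta h_u<\Delta g_u$, let $j=u-1$. In both cases $h^Y_{j-e}>h^Y_{j+1-e}$. Hence no linear form is injective on $A_j$, although $h_j\le h_{j+1}$.

If $h_{u+1}>g_u$, then $h^X_u<h^X_{u+1}$. Hence no linear form maps $A_u$ onto $A_{u+1}$, although $h_u>h_{u+1}$.

\medskip

In the cases of Step 1 we have $\cH_1\ne\cH_2$. It remains to prove reducibility when $h_u>g_u$.

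\medskip

\noindent\underline{Step 2}: {\em If $h_u>g_u$, then $\cH_2\ne\cH$.}

Let $\cC\subset\cH$ be the set of those $Z'$ for which some non-zero form of degree $e$ divides every element of $(I_{Z'})_u$ and vanishes on at least $|X|$ points of $Z'$. It is closed, since the spaces $(I_{Z'})_u$ form a vector bundle and $\PP(R_e)$ is projective. We have $u\le\sigma$, so $(I_{Z'})_u\subset(I_{X'})_u=(G')_u$ on $U$. Hence $\cH_2\subset\cC$. We now apply Notation \ref{cone notation} to $h$ itself, and choose $\Gamma$ and its order so that $Z(\Gamma)\notin\cC$. Recall that the ideal of $Z(\Gamma)$ agrees with $I_\Gamma R$ through degree $u$.

Suppose first that $b=u+1$, so that $h$ agrees with $p^{(a)}$ through degree $u$. Choose an irreducible form $F\in S_a$, and $d$ points $\Gamma\subset V(F)\subset\PP^{n-1}$ imposing independent conditions in degree $u$. Then $I_\Gamma$ agrees with $(F)$ through degree $u$. As $u\ge a>e\ge1$, the elements of $(FR)_u$ have no common factor of degree $e$. So $Z(\Gamma)\notin\cC$.

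Suppose now that $b\le u$. Choose any $\Gamma$, and let $D\in S$ be the greatest common divisor of $(I_\Gamma R)_u$. It divides every element of $I_\Gamma$ of degree at most $u$, including the first two minimal generators. So $\deg D\le e$. If $\deg D<e$, we are done.

Assume then that $\deg D=e$. Order $\Gamma$ so that the points of $\Gamma'=\Gamma\setminus V(D)$ come first, and put $d'=|\Gamma'|$. For $j\le u$ we have $(I_\Gamma)_j=D\cdot(I_{\Gamma'})_{j-e}$, and so
\[
H_{\Gamma'}(j-e)=h_j-g_j=h^Y_{j-e}\qquad(j\le u).
\]
The number of points of $Z(\Gamma)$ outside $V(D)$ is
\[
\sum_{i\le d'}(\rho_i-\delta_i+1)=\sum_{j=0}^{u}H_{\Gamma'}(j)+\sum_{j>u}\min\{d',h_j\}.
\]
For $j\le u$ we have $H_{\Gamma'}(j)\ge H_{\Gamma'}(j-e)=h^Y_{j-e}$, and the inequality is strict for $j=0$. For $j>u$ we have $h_j-g_j\le h_u-g_u\le d'$, so $\min\{d',h_j\}\ge h^Y_{j-e}$. Thus more than $|Y|$ points lie outside $V(D)$, and fewer than $|X|$ lie on it. Again $Z(\Gamma)\notin\cC$.
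\end{proof}

\begin{corollary}\label{three}
Let $h$ be admissible with $h_1=n\ge3$, and suppose that $u\ge t+2$. Then $\hredn$ has a component whose general element has WLP, and another on which no element has WLP.
\end{corollary}

\begin{proof}
The sequences $p^{(a)}$ and $g$ are strictly increasing, while $h_{u-2}=h_{u-1}=h_u$. Hence $b<u$ and $\Delta h_u=0<\Delta g_u$.
\end{proof}

We turn to the converse statements, starting with Theorem B.

\begin{theorem}\label{classification}
Let $h$ be admissible with $h_1=n\ge3$ and $h_{u+1}=0$. Then $\hredn$ is irreducible if and only if $b\ge u$. For $n=3$, exactly one of the following holds.
\begin{itemize}
\item[(a)] $b\ge u$. The scheme $\hredthree$ is irreducible, and its general element has WLP.
\item[(b)] $b<u$ and $\Delta h_u=a-1$. The scheme is reducible, and every element has WLP.
\item[(c)] $b<u$ and $\Delta h_u\le a-2$. The general element of one component has WLP, and no element of another component has WLP.
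\end{itemize}
\end{theorem}

\begin{proof}
If $b<u$, reducibility follows from Theorem \ref{main}. Suppose that $b\ge u$. If $a\ge u$, then $H(j)=\min\{\dim R_j,N\}$, so $\widetilde\cH$ is open in $(\PP^n)^N$. If $a<u$, consider
\[
\cI=\{(F,P_1,\dots,P_N):F(P_i)=0\text{ for all }i\}\subset\PP(R_a)\times(\PP^n)^N .
\]
It is cut out by $N$ equations, so each component has dimension at least $\dim\PP(R_a)+(n-1)N$. Every fiber over $\PP(R_a)$ has dimension $(n-1)N$, and the general fiber is irreducible. Hence $\cI$ is irreducible. Now $H(j)=\min\{\dim(R/F)_j,N\}$ is the largest Hilbert function possible on $\cI$. So $\widetilde\cH$ is the image of an open subset of $\cI$, and is irreducible.

Let $n=3$. Then $\Delta g_u=a-1$. Through degree $u$, the sequence $\Delta h$ is $1,2,\dots,a$ followed by a non-increasing sequence, which first drops below $a$ in degree $b$. So the three cases are exhaustive, and only the assertion about WLP in (b) remains. In characteristic zero it also follows from \cite{MZ}, but a direct argument is short.

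Let $A=S/I$ have Hilbert function $h$. Write the first two minimal generators of $I$ as $DF_1$ and $DF_2$, where $F_1$ and $F_2$ are coprime and of positive degree. A general line $V(L)\subset\PP^2$ is not contained in $V(DF_1)$ and misses $V(F_1,F_2)$. So modulo $L$ the first generator is non-zero and does not divide the second. Hence $\dim(A/LA)_j\le a$ for $j\ge a$, and $\dim(A/LA)_j\le a-1$ for $j\ge b$. In case (b) this gives $\dim(A/LA)_j\le\Delta h_j$ for all $j\le u$, so $A$ has WLP.
\end{proof}

The second condition in (\ref{hyp}) cannot be weakened either. The stratification of pairs of forms by their common factor, which we use to see this, also appears in \cite{BI}.

\begin{proposition}\label{sharp}
Let $n\ge3$ and $2\le a\le b$. Let $h_j=p^{(a)}_j$ for $j<b$, let $h_b=p^{(a)}_b-1$, let $0\le h_{b+1}\le h_b$, and let $h_j=0$ for $j>b+1$. Then $\hredn$ is reducible if and only if $h_{b+1}\ge g_a$.
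\end{proposition}

\begin{proof}
The sequence $h$ is admissible, so one direction is Theorem \ref{main}. Assume that $h_{b+1}<g_a$, and write $r_i=\dim R_i$.

Let $B$ be the smooth irreducible variety of pairs $(F,F')$ with $F\in\PP(R_a)$ and $F'\in\PP((R/F)_b)$. Let $\cI\subset B\times(\PP^n)^N$ be the locus where all $N$ points lie on $V(F,F')$. As in the previous proof, $\widetilde\cH$ is the image of an open set $\cI^\circ\subset\cI$. Since $\cI$ is locally cut out by $2N$ equations, each component of $\cI^\circ$ has dimension at least
\[
E=\dim B+(n-2)N .
\]
Over the coprime pairs the fibers of $\cI$ have dimension $(n-2)N$, and the general fiber is irreducible by Bertini's theorem. So at most one component of $\cI^\circ$ contains a point lying over a coprime pair.

Now consider the pairs whose greatest common divisor $D$ has degree $s$, where $1\le s\le a-1$. They depend on at most
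\[
(r_s-1)+(r_{a-s}-1)+(r_{b-s}-r_{b-a}-1)
\]
parameters, whereas $\dim B=(r_a-1)+(r_b-r_{b-a}-1)$. A set with $h$-vector $h$ imposes $N-h_{b+1}$ conditions in degree $b$. So at most $r_b-r_{b-s}+h_{b+1}$ of its points lie on $V(D)$. The other points lie on a fixed variety of dimension $n-2$. Hence the part of $\cI^\circ$ over these pairs has dimension at most
\[
E+h_{b+1}-(r_a-r_s-r_{a-s}+1).
\]
By convexity $r_s+r_{a-s}\le r_1+r_{a-1}$, and $r_a-r_{a-1}-r_1+1=g_a$. So this dimension is less than $E$, and $\cI^\circ$ is irreducible.
\end{proof}

We come to the Betti numbers. Let $n=3$, rename the variables so that $S=k[x,y,z]$, and put
\[
c_j=\Delta h_j,\qquad \theta_j=2c_{j-1}-c_{j-2}-c_j .
\]
For any quotient of $S$ with Hilbert function $h$ we have
\begin{equation}\label{euler}
\beta_{1,j}-\beta_{2,j}+\beta_{3,j}=\theta_j\qquad(j\ge1),
\end{equation}
and $\beta_{3,j}$ is the dimension of the socle in degree $j-3$. We call a degree $j$ {\em critical} if
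\[
a+2\le j\le t+1,\qquad\theta_j>0,\qquad\text{and}\qquad h_{j-2}\ge p^{(c_{j-2}+1)}_{j-2}.
\]

\begin{theorem}\label{betti}
Let $h$ be admissible with $h_1=3$ and $u\ge t+2$.
\begin{itemize}
\item[(a)] If $u<d$, or if there is a critical degree, then neither $\mathbb B_H$ nor $\mathbb B'_H$ has a minimum.
\item[(b)] If $u\ge d$, there is no critical degree, and $h_{u+1}=0$, then $\mathbb B_H$ and $\mathbb B'_H$ have a common minimum.
\end{itemize}
\end{theorem}

For Hilbert functions of complete intersections, (a) is contained in \cite{RZ2}, where decompositions of O-sequences are used to minimize the number of generators in a given degree. Case 1 below adapts the cancelation in \cite[Remark 3.2]{M}, with a linear form in place of the quadric used there.

\begin{proof}
Every Hilbert function of points in $\PP^2$ is attained by a reduced set for which no minimal generator has the same degree as a minimal syzygy (cf.\ \cite{campanella}, \cite[Chapter 3]{eisenbud}). Choose $\Gamma$ with this property, and let $Z_0=Z(\Gamma)$. An Artinian reduction of $Z_0$ agrees with $S/I_\Gamma$ through degree $u$, and the syzygies of $I_\Gamma$ have degree at most $t+2\le u$. So the Betti numbers of $Z_0$ satisfy
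\begin{equation}\label{reference}
\beta_{1,j}=\max\{\theta_j,0\},\quad\beta_{2,j}=\max\{-\theta_j,0\},\quad\beta_{3,j}=0\qquad(1\le j\le u+1),
\end{equation}
and $\beta_{3,u+2}=0$.

\medskip

\noindent{\em Proof of} (a). Let $j=u+1$ if $u<d$, and otherwise let $j$ be a critical degree. In both cases $\theta_j>0$. By (\ref{euler}) and (\ref{reference}), a minimum diagram would have $\beta_{1,j}=\theta_j$. So it is enough to find a monomial ideal with Hilbert function $h$ and fewer than $\theta_j$ minimal generators of degree $j$, and to lift it. We call a monomial {\em standard} for an ideal if it does not belong to it.

Put $s=c_{j-2}+1$, $i_0=j-2-s$ and $d'=h_{j-2}-p^{(s)}_{j-2}\ge0$. If $j=u+1$, then $s=1$ and $d'=d-u\ge1$. In both cases $s<a$. Indeed,
\[
d'=\sum_{i\le j-2}\big(c_i-\min\{i+1,s\}\big),
\]
and if $s\ge a$ then every term is $\le0$ and the last is $-1$. Define $q$ by
\[
q_{i-s}=h_i-p^{(s)}_i\quad(s\le i\le j-2),\qquad q_i=d'\quad(i\ge i_0).
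\]
Through degree $i_0$, the sequence $\Delta q$ is $1,2,\dots,a-s$ followed by a non-increasing sequence ending in $-1$.

List the monomials $x^\alpha y^{i-\alpha}$ with $0\le\alpha<\Delta q_i$ as $\mu_1,\mu_2,\dots$, by increasing degree and, within each degree, by increasing $\alpha$. The monomials $\mu_lz^{i-\deg\mu_l}$, for $i\ge0$ and $l\le q_i$, form a set closed under taking divisors. So they are the standard monomials of an ideal $M'$ with Hilbert function $q$. Each $\mu_l$ has degree less than $i_0$, and $q$ is constant from degree $i_0$ on. Hence $M'$ contains $(x,y)^{i_0}$ and is generated in degrees $\le i_0$.

\medskip

\noindent\underline{Case 1}: $j=u+1$.

Let $\kappa=\deg\mu_{d'}$. Then $y^\kappa$ occurs among $\mu_1,\dots,\mu_{d'}$, and it is the only one of them divisible by $y^\kappa$. Put
\[
M=xM'+(y^\kappa z^{u-\kappa}).
\]
This ideal is generated in degrees $\le u$, and $S/M$ has Hilbert function $h$ through degree $u$. In each degree $i>u$ there are $u+d'-1=d-1$ standard monomials. We list them in the order
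\[
y^\alpha z^{i-\alpha}\ \ (0\le\alpha<\kappa),\qquad y^{i-\alpha}z^\alpha\ \ (0\le\alpha<u-\kappa),
\]
followed by
\[
x\mu_lz^{i-1-\deg\mu_l}\ \ (l\le d',\ \mu_l\ne y^\kappa).
\]
For $i>u+1$, dividing an entry by a variable gives an entry in the same or an earlier position of the list for degree $i-1$. We may therefore enlarge $M$ by keeping only the first $h_i$ entries standard in each degree $i>u$. The resulting ideal has Hilbert function $h$, and it has $d-1-h_{u+1}=\theta_{u+1}-1$ minimal generators of degree $u+1$.

\medskip

\noindent\underline{Case 2}: $j$ is critical.

Let $\kappa=s-c_{j-1}\ge1$. Then $s-2\kappa-c_j=\theta_j-1\ge0$. Let $J$ be generated by the monomials
\[
x^{s-2l}y^{j-1-s+2l}\quad(1\le l\le\kappa),\qquad x^\alpha y^{i-\alpha}\quad(j\le i\le t+1,\ c_i\le\alpha<s),
\]
and put $M=x^sM'+J$. Every generator of $J$ is divisible by $y^{i_0}$, so $M:x^s=M'$. The ring $k[x,y]$ modulo $x^s$ and the generators of $J$ has Hilbert function $\min\{i+1,s\}$ for $i\le j-2$, then $c_i$ for $j-1\le i\le t+1$, and zero afterwards. It follows that $S/M$ has Hilbert function $h_i$ for $i\le u$, and $d$ for $i\ge u$.

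The ideal $x^sM'$ is generated in degrees $\le j-2$. The $\kappa$ generators of degree $j-1$ already produce every $x^\alpha y^{j-\alpha}$ with $s-2\kappa\le\alpha<s$. So $M$ has at most $s-2\kappa-c_j=\theta_j-1$ minimal generators of degree $j$.

In degrees $i\ge u$, the standard monomials are the $\mu z^{i-\deg\mu}$, where $\mu$ ranges over a fixed set of $d$ monomials in $x,y$ that is closed under taking divisors. List this set by increasing degree, and keep only the first $h_i$ entries standard in each degree $i>u$. The resulting ideal has Hilbert function $h$ and the same generators as $M$ in degree $j$.

\medskip

\noindent{\em Proof of} (b). We show that the diagram of $Z_0$ is the minimum. Beyond (\ref{reference}), its only non-zero entries in positive degree are $\beta_{2,u+2}=2d=-\theta_{u+2}$ and $\beta_{3,u+3}=d$. Let $A=S/I$ be any algebra with Hilbert function $h$. It has $\beta_{3,u+3}=d$, and $\beta_{2,j}\ge-\theta_j$ for all $j$ by (\ref{euler}). It remains to prove that $\beta_{1,j}\ge\theta_j$ whenever $j\le u+1$ and $\theta_j>0$. For such $j$ we have $j\le t+1$ or $j=u+1$. By (\ref{euler}), the inequality holds if $A$ has no socle in degree $j-3$. This is the case for $j\le a+1$, so let $i=j-2\ge a$.

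Suppose that $h_i<p^{(c_i+1)}_i$. The $i$-binomial expansion of $h_i$ then has at most $c_i$ terms of the form $\binom{l+1}{l}$, and its other terms equal $1$. By Green's theorem \cite[Theorem 4.2.12]{BH}, $\dim(A/LA)_i\le c_i$ for a general linear form $L$. So $L$ is injective on $A_{i-1}$, and there is no socle in degree $j-3$. This covers every $j\le t+1$, since there is no critical degree. It also covers $j=u+1$ when $d<u=p^{(1)}_{u-1}$.

Finally let $j=u+1$ and $d=u$, and suppose that $A$ has a non-zero socle element $\xi$ of degree $u-2$. Then $A/(\xi)$ has dimensions $u-1$ and $u$ in degrees $u-2$ and $u-1$, which is maximal growth. By Gotzmann's persistence theorem \cite[Theorem 4.3.3]{BH}, the ideal generated by $I_{u-1}$ has Hilbert polynomial $i+1$, so it defines a line $V(\ell)\subset\PP^2$. Comparing dimensions gives $I_{u-1}=(\ell)_{u-1}$, and $I_u=(\ell,F)_u$ for a form $F\notin(\ell)$ of degree $u$. Hence $S_1I_u$ has codimension $u$ in $S_{u+1}$, and $\beta_{1,u+1}=d=\theta_{u+1}$.
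\end{proof}

Theorem \ref{migliore} follows from Corollary \ref{three} and Theorem \ref{betti}(a).

\begin{example}
The $h$-vector $(1,3,5,5)$ gives an irreducible family by Theorem \ref{classification}, so three equal values are needed in Corollary \ref{three}. Both $(1,3,5,5,5)$ and $(1,3,5,5,5,5)$ give a component without WLP. The first has no minimum Betti diagram, while the second has one. For $(1,3,6,7,8,8,8,\dots,8)$ the degree $5$ is critical, so there is no minimum however long the flat part is.

In \cite[Example 4.6]{M}, Migliore considers
\[
(1,3,6,10,15,19,23,26,27,28,29,\dots,29).
\]
His theorem applies when $29$ occurs six times, and he adapts the method to two occurrences. Here $a=b=5$, $u\ge10$ and $\Delta h_u\le1$. So Theorem \ref{main} gives both kinds of component for any number of occurrences, even one, followed by any non-increasing sequence. \qed
\end{example}

\begin{example}\label{ci}
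Let $h$ be the $h$-vector of a complete intersection of type $(a,b,c)$ in $\PP^3$, where $2\le a\le b\le c$. It is admissible by \cite{HMNW}. Ragusa and Zappal\`a \cite{RZ2} show that $\mathbb B_H$ has no minimum if $b+3\le c\le ab$ and $(a,b,c)\ne(4,4,7)$. We claim that {\em $\hredthree$ is reducible for every type other than $(2,2,2)$, and has a component without WLP for every type other than $(2,2,2)$, $(2,2,3)$ and $(3,3,3)$.}

The Koszul resolution gives
\[
h_{b+1}-g_a=a(b-a+1)-1-\epsilon,
\]
where $\epsilon=3$ if $c=b$, $\epsilon=1$ if $c=b+1$, and $\epsilon=0$ otherwise. So (\ref{hyp}) holds except for $(2,2,2)$ and $(3,3,3)$. Since $h$ is symmetric and $\Delta^2h\ge-2$, we have $\Delta h_u\le1$. This gives $\Delta h_u<\Delta g_u=a-1$ when $a\ge3$. When $a=2$, either $\Delta h_u=0$ or $c=b+1$. In the latter case $u=b$, and $h_{u+1}=2b-1>b+1=g_u$ as soon as $b\ge3$.

It remains to prove reducibility for $(3,3,3)$. The complete intersections form an open subset of dimension $51$. On the other hand, take $7$ collinear points and $12$ general points in a plane, together with a general complete intersection of three quadrics. Applying Lemma \ref{additive} twice, we see that the planar points have $h$-vector $(1,2,3,4,5,3,1)$ and that the whole set has $h$-vector $(1,3,6,7,6,3,1)$. These sets form a family of dimension $3+2+7+24+21=57$. \qed
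\end{example}

\begin{remark}\label{open}
We do not obtain a classification for all admissible $h$. Reducibility remains undecided in general when $b\ge u$, $h_{u+1}>0$ and $h_{b+1}<g_a$, although Proposition \ref{sharp} and Example \ref{ci} settle some of these cases. Our condition for a component without WLP is proved necessary only when $n=3$ and $h_{u+1}=0$. Likewise, the condition in Theorem \ref{betti}(a) is proved necessary only when $h_{u+1}=0$. \qed
\end{remark}

\end{document}
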